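\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Exactness and graph operator systems]
{Exactness and inductive limits of graph operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a separable operator system is exact if and only if it is an
inductive limit of graph operator systems, and construct a single Cantor graph
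operator system whose locally split quotients are precisely the separable exact
operator systems. We prove that a separable operator system is a retract of a
Cantor graph operator system if and only if it embeds into an exact C*-algebra
and has the completely positive approximation property. We also show that every
operator system spanned by matrices with Gaussian rational entries is a retract
of the operator system of a finite Cayley graph, and deduce that every separable
operator system is an inductive limit of duals of graph operator systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lazar and Lindenstrauss proved in 1971 that every metrisable Choquet simplex is
an inverse limit of finite dimensional simplices \cite{LL}. Non-commutative
versions of their theorem describe nuclearity through inductive limits with
completely positive connecting maps. Such limits were studied by Kirchberg
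\cite{Kir} and by Blackadar and Kirchberg \cite{BK}. Recently Courtney, Galke,
van Luijk and Stottmeister, using an argument of Ding and Peterson, showed that
the inductive limits of matrix algebras are precisely the separable nuclear
operator systems \cite{CGLS}. A related line of work describes a whole class
through one object. Kirchberg showed that a separable unital C*-algebra is exact
if and only if it embeds into the CAR algebra as an operator system, and nuclear
if and only if it is an operator system retract of that algebra \cite{Kir}.
Lupini obtained analogues for operator systems, with the Gurarij operator system
in the place of the CAR algebra \cite{Lup}.

A matrix algebra is the operator system of a complete graph. The operator system
of a general graph consists of the matrices with a prescribed pattern of zeros.
These systems arise in zero-error information theory \cite{DSW,OP} and in
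non-commutative geometry \cite{CvS}; their nuclearity properties are examined in
\cite{DR}. Mawhinney and Todorov \cite{MT} studied their inductive limits inside
UHF algebras and identified these as the operator systems of Cantor graphs; see
also \cite{BFK}. It is natural to ask which operator systems can be built from
graphs. One might expect a narrow class, since a graph operator system is a
bimodule over a masa and there are only finitely many of them in each dimension.

Our aim is to answer this question. We show that exactness is the only
restriction: \emph{a separable operator system is an inductive limit of graph
operator systems if and only if it is exact}. In particular, every separable
unital exact C*-algebra is such a limit. The reason is finite dimensional. The
linear equations that define an operator subsystem of a matrix algebra can be
simulated by the zero pattern of a much larger matrix, in a way that is
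compatible with all matrix cones.

After the preliminaries in Section \ref{s_prel}, we carry out this simulation in
Section \ref{s_fin}, using Cayley graphs of powers of the Pauli group. For
operator systems defined over $\bb Q(i)$ it involves no error (Theorem
\ref{th_rat}). Section \ref{s_lim} contains the main result, Theorem
\ref{th_main}. Besides the characterisation above, it provides one Cantor graph
operator system whose locally split quotients are precisely the separable exact
operator systems. In Section \ref{s_ret} we determine the retracts of Cantor
graph operator systems (Theorem \ref{th_ret}), obtaining a counterpart of
Kirchberg's theorem on retracts of the CAR algebra. In Section \ref{s_dual} we
show that the duals of graph operator systems produce all separable operator
systems (Theorem \ref{th_dual}).

The new ingredient is the construction of Section \ref{s_fin}. Its Fourier
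estimate is modelled on the classical decay of the Fourier coefficients of a
middle slice of the Boolean cube, and the passage from groups to graphs is the
usual transference between Fourier and Schur multipliers. The perturbation
technique goes back to \cite{EH}. The approximate intertwining arguments are of a
standard kind (compare \cite{BK,CGLS}), and the use of a tree to obtain a
universal object is borrowed from Banach space theory \cite{Sch}.

\section{Preliminaries}\label{s_prel}

We fix our conventions and record the known results on which we rely. General
background, including the theorems of Arveson and Stinespring, can be found in
\cite{Pau}.

\subsection{Inductive limits, retracts and quotients}

All operator systems are assumed complete, and ``ucp'' stands for ``unital
completely positive''. We use the same symbol for a linear map and its matrix
amplifications, and write $\tr$ for the normalised trace on $M_n$. A unital
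linear map is a complete order embedding if and only if it is a complete
isometry. A linear map $\phi$ on a $d$-dimensional operator space satisfies
$\norm{\phi}_{\cb}\le d\norm{\phi}$.

Let $\beta_t:\cl S_t\to\cl S_{t+1}$, $t\in\bb N$, be ucp maps, and set
$\beta_{t,s}=\beta_{s-1}\circ\cdots\circ\beta_t$. By the \emph{inductive limit}
of this system we mean the completion of the limit constructed in
\cite[Section 4]{MT}. It is the closure of the union of the ranges of the
canonical ucp maps $\beta_{t,\infty}$, and
\begin{equation}\label{eq_norm}
\norm{\beta_{t,\infty}(a)}=\lim_{s\to\infty}\norm{\beta_{t,s}(a)},
\qquad a\in M_r(\cl S_t),\ r\in\bb N.
\end{equation}

\begin{definition}
Let $\cl S$ and $\cl T$ be operator systems.
\begin{enumerate}[\rm(i)]
\item $\cl S$ is a \emph{retract} of $\cl T$ if there are ucp maps
$\phi:\cl S\to\cl T$ and $q:\cl T\to\cl S$ with $q\circ\phi=\id$.
\item $\cl S$ is a \emph{locally split quotient} of $\cl T$ if there is a ucp map
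$q:\cl T\to\cl S$ such that, for every finite dimensional operator subsystem
$\cl F\subseteq\cl S$ and every $\varepsilon>0$, some ucp map
$\phi:\cl F\to\cl T$ satisfies $\norm{q\circ\phi-\id_{\cl F}}<\varepsilon$.
\item $\cl S$ has the \emph{completely positive approximation property} (CPAP) if
$\id_{\cl S}$ is a point-norm limit of finite rank ucp maps $\cl S\to\cl S$.
\end{enumerate}
\end{definition}

The map $q$ in (ii) sends the unit ball of $M_r(\cl T)$ onto a dense subset of
that of $M_r(\cl S)$, so it is a complete quotient map. The relation in (ii) is
clearly transitive. The maps in (iii) are not required to factor through matrix
algebras.

\subsection{Perturbations}

The next lemma is a variant of an argument from \cite{EH}.

\begin{lemma}\label{l_pert}
Let $\cl E\subseteq\cl R$ and $\cl T\subseteq\cl B$ be operator systems with
$\dim\cl E=d<\infty$, and let $\phi:\cl R\to\cl B$ be ucp. Suppose that
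$\dist(\phi(x),\cl T)<\eta$ for every contraction $x\in\cl E$. Then there is a
ucp map $\phi':\cl R\to\cl B$ with $\phi'(\cl E)\subseteq\cl T$ and
$\norm{\phi'-\phi}_{\cb}\le 6d\eta$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_d$ be an Auerbach basis of the hermitian part of $\cl E$, and
extend its coordinate functionals to hermitian functionals
$\omega_1,\dots,\omega_d$ of norm one on $\cl R$. Choose hermitian $b_j\in\cl B$
with $\norm{b_j}<\eta$ and $\phi(u_j)+b_j\in\cl T$. Let $\omega_0$ be a state of
$\cl R$ and put $b_0=-\sum_{j=1}^d\omega_j(1)b_j$. Then $b_0\in\cl T$, because
$1-b_0=\sum_{j=1}^d\omega_j(1)(\phi(u_j)+b_j)$. Also,
$c:=\sum_{j=0}^d\norm{b_j}\le2d\eta$.

Write $\omega_j=\omega_j^+-\omega_j^-$, where $\omega_j^\pm$ are positive and
their sum is a state. Set
\[
\phi'(x)=\frac1{1+c}\Big(\phi(x)+\sum_{j=0}^d
\big[\omega_j^+(x)(\norm{b_j}1+b_j)+\omega_j^-(x)(\norm{b_j}1-b_j)\big]\Big).
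\]
This map is ucp, sends $\cl E$ into $\cl T$, and satisfies
$\norm{\phi'-\phi}_{\cb}\le3c$.
\end{proof}

\begin{remark}\label{r_dense}
{\rm Let $(\cl F_t)$ be an increasing sequence of operator subsystems of $\cl S$
with dense union. By Lemma \ref{l_pert}, the inclusion of any finite dimensional
subsystem into $\cl S$ is a norm limit of ucp maps into the $\cl F_t$. Hence a
ucp map $q:\cl T\to\cl S$ is a locally split quotient map as soon as there are
ucp maps $\phi_t:\cl F_t\to\cl T$ with $\norm{q\circ\phi_t-\id_{\cl F_t}}\to0$.}
\end{remark}

\subsection{Exactness}

We use the following standard characterisation; see \cite{Pis},
\cite[Proposition 5.5]{KPTT} and \cite[Proposition 4.12]{Sin}. An operator system
$\cl S\subseteq\cl B(H)$ is \emph{exact} if and only if, for every finite
dimensional subsystem $\cl F$ and every $\eta>0$, there are $k\in\bb N$ and ucp
maps $\iota:\cl F\to M_k$ and $\kappa:\iota(\cl F)\to\cl B(H)$ with
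$\norm{\kappa\circ\iota-\id_{\cl F}}<\eta$. Subsystems of nuclear operator
systems are exact. By Arveson's extension theorem, so is the closure of an
increasing union of exact operator systems.

\begin{lemma}\label{l_exact}
Let $\cl S\subseteq\cl B(H)$ be exact, $\cl F\subseteq\cl S$ be a finite
dimensional subsystem and $\varepsilon>0$. There are ucp maps
$\iota:\cl B(H)\to M_k$ and $\kappa:M_k\to\cl B(H)$ such that
$\kappa(\iota(\cl F))\subseteq\cl F$ and
$\norm{\kappa\circ\iota|_{\cl F}-\id_{\cl F}}_{\cb}<\varepsilon$.
\end{lemma}

\begin{proof}
Take $\iota$ and $\kappa$ as above, with $\eta<1/2$, and extend them by Arveson's
theorem. We have $\norm{x}\le2\norm{\iota(x)}$ for $x\in\cl F$, so
$\dist(\kappa(y),\cl F)<2\eta$ for every contraction $y\in\iota(\cl F)$. Correct
$\kappa$ by Lemma \ref{l_pert}. The total error is at most $13\eta\dim\cl F$.
\end{proof}

\begin{theorem}[\cite{CGLS}]\label{th_cgls}
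An inductive limit of a sequence of matrix algebras with ucp connecting maps is a
nuclear operator system.
\end{theorem}

\begin{theorem}[Kirchberg \cite{Kir}]\label{th_kir}
Every separable unital exact C*-algebra admits a unital complete order embedding
into the CAR algebra $M_{2^\infty}$.
\end{theorem}

\subsection{Graph and Cantor graph operator systems}

The \emph{operator system of a graph} $G$ on $n$ vertices is
\[
\cl S_G=\spn\{e_{i,j}: i=j\text{ or }i\text{ is adjacent to }j\}\subseteq M_n.
\]
By \cite[Section 6]{MT}, which builds on \cite{Pow}, the \emph{Cantor graph
operator systems} are precisely the closed operator subsystems of UHF algebras
that are bimodules over the canonical masa. Each is the closed span of the
canonical matrix units it contains. In particular, let $G_t$ be graphs on $n_t$
vertices, where $n_1<n_2<\cdots$ are powers of $2$, and suppose that
$\cl S_{G_t}\otimes1\subseteq\cl S_{G_{t+1}}$. Then the closure of
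$\bigcup_t\cl S_{G_t}$ is a Cantor graph operator system in $M_{2^\infty}$.

\begin{lemma}\label{l_cpap}
Every Cantor graph operator system $\cl C$ has the CPAP.
\end{lemma}

\begin{proof}
Let $M_n$ be one of the canonical matrix subalgebras. Write the UHF algebra as
$M_n\otimes\cl B$, and let $C(X)$ be the canonical masa of $\cl B$. The canonical
expectation $\Delta$ onto $M_n\otimes C(X)$ fixes or annihilates each canonical
matrix unit. Hence $\Delta(\cl C)$ is the closed span of those elements
$e_{i,j}\otimes1_U$, with $U$ clopen, that belong to $\cl C$.

It follows that every $x\in X$ has a clopen neighbourhood $N_x$ such that
$\Delta(a)(x)\otimes1_U\in\cl C$ for all $a\in\cl C$ and all clopen
$U\subseteq N_x$. Partition $X$ into finitely many clopen sets
$U_j\subseteq N_{x_j}$. The map $a\mapsto\sum_j\Delta(a)(x_j)\otimes1_{U_j}$ is a
finite rank ucp map on $\cl C$ that fixes $\cl C\cap M_n$. These intersections
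increase with $n$ and have dense union.
\end{proof}

\section{Finite dimensional retracts}\label{s_fin}

This section contains the construction on which the rest of the paper depends. We
write a matrix as a sum of many Pauli matrices, almost all of which cancel in
pairs, and shuffle the summands. The sum is unaffected, while the Fourier
transform of the resulting distribution is, to first order, linear in the sum.

\subsection{Random sums of Pauli matrices}

Let $m\ge2$ be a power of $2$. Let $K\subseteq M_m$ be the group generated by
$z=i1$ and the tensor products of the $2\times2$ Pauli matrices. It has order
$4m^2$, and $K/\{\pm1\}$ is an elementary abelian $2$-group. Counting dimensions,
we see that its irreducible representations are $2m^2$ characters, all with
values in $\{\pm1\}$ and trivial on $-1$, together with the identity
representation $\pi$ and its conjugate $\bar\pi$. The last two are distinguished
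by $\pi(z)=i$ and $\bar\pi(z)=-i$.

Fix a list $h_1,\dots,h_\ell\in K$ in which every element occurs an even number
of times, so that $\prod_j\chi(h_j)=1$ for every character $\chi$. Let
$R\ge\ell+4$ be even. Form the $R$-tuple
\[
(h_1,\dots,h_\ell,\,u_1,-u_1,\,u_2,-u_2,\dots),
\]
where the $u_j$ are independent and uniformly distributed in $K$, and permute its
entries uniformly at random. Let $\mu\in C^*(K^R)$ be the distribution of the
result. Then
\begin{equation}\label{eq_sum}
g_1+\cdots+g_R=h_1+\cdots+h_\ell
\quad\text{for all }(g_1,\dots,g_R)\in\supp\mu.
\end{equation}

An irreducible representation $\sigma=\sigma_1\otimes\cdots\otimes\sigma_R$ of
$K^R$ will be called \emph{constant} if all $\sigma_r$ equal the same character.
It is \emph{almost constant} if all but exactly one of them equal the same
character, and \emph{odd} if an odd number of them belong to $\{\pi,\bar\pi\}$.

\begin{lemma}\label{l_four}
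There is a constant $C$, depending only on $\ell$, such that the following hold.
\begin{enumerate}[\rm(i)]
\item If $\sigma$ is constant then $\sigma(\mu)=1$.
\item If $\sigma$ is almost constant, with repeated character $\chi$ and
remaining factor $\tau$, then $\sigma(\mu)=R^{-1}\sum_{j}\chi(h_j)\tau(h_j)$.
\item If $\sigma$ is not constant then $\norm{\sigma(\mu)}\le C/R$.
\item If $\sigma$ is odd and not almost constant then
$\norm{\sigma(\mu)}\le C/R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The permutation selects $\ell$ \emph{marked} positions, which receive the $h_j$,
and a perfect matching of the other positions. Conditionally on these data, the
mean of $\sigma$ is a tensor product of unitaries, one for each marked position,
and of the contractions
\[
|K|^{-1}\sum_{u\in K}\sigma_r(u)\otimes\sigma_{r'}(-u),
\]
one for each matched pair. By Schur orthogonality, such a contraction vanishes
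unless $\sigma_{r'}=\bar\sigma_r$, in which case we call $r$ and $r'$
\emph{compatible}. It equals $1$ if both factors are the same character. This
proves (i). In (ii), the position of $\tau$ must be marked. It receives $h_j$
with probability $1/R$, and the other marked positions then contribute
$\prod_{j'\ne j}\chi(h_{j'})=\chi(h_j)$. This proves (ii).

Call a position \emph{good} if it is marked or matched with a compatible
position. Then $\norm{\sigma(\mu)}\le P$, where $P$ is the probability that all
positions are good. In proving (iii) and (iv) we may assume that $R$ is large
compared with $\ell$. We inspect positions one at a time, revealing whether the
position is marked and, if not, its partner. Suppose that $R'$ positions remain
unrevealed, and that the next one inspected is compatible with at most $b$
others. Its conditional probability of being good is then at most
$(\ell+b)/(R'-1)$.

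Suppose first that no character occurs more than $3R/4$ times in $\sigma$. Then
at least $3R/4$ positions are each compatible with at most $3R/4$ others. Indeed,
either no representation occurs more than $3R/4$ times, or one of $\pi$,
$\bar\pi$ does, and neither is its own conjugate. We inspect
$\lfloor R/20\rfloor$ such positions, always choosing an unrevealed one. Since
$R'\ge0.9R$ throughout, each is good with conditional probability at most $0.9$.
Thus $P\le0.9^{\lfloor R/20\rfloor}\le C/R^2$.

Suppose now that a character occurs $R-c$ times, where $1\le c<R/4$. The other
$c$ positions can be compatible only with one another. Each inspection reveals at
most two of them, so we can inspect $\lceil c/2\rceil$ of them. We obtain
\[
P\le\big(2(\ell+c)/R\big)^{\lceil c/2\rceil}.
\]
For $c\le2$ this is at most $C/R$. For $c\ge3$ and $R\ge12\ell$ it is at most
\[
4(\ell+c)^2R^{-2}(2/3)^{\lceil c/2\rceil-2}\le C/R^2.
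\]
This proves (iii), and also (iv) unless $c=2$. If $c=2$ and $\sigma$ is odd, the
two positions are not compatible. Both must then be marked, and
$P\le\ell^2/(R(R-1))$.
\end{proof}

Call a matrix \emph{rational} if its entries lie in $\bb Q(i)$. In what follows,
*-homomorphisms need not be unital.

\begin{proposition}\label{p_group}
Let $x_1,\dots,x_d\in M_m$ and $\varepsilon>0$. There exist a non-trivial finite
$2$-group $\Gamma$, a *-homomorphism $\alpha:M_m\to C^*(\Gamma)$ with $\alpha(1)$
central, a ucp map $\theta:C^*(\Gamma)\to M_m$, and
$f_1,\dots,f_d\in C^*(\Gamma)$, such that
\begin{enumerate}[\rm(i)]
\item $\theta\circ\alpha=\id$;
\item $\theta(g)\in\bb Cx_s$ whenever $g\in\supp f_s$;
\item $\norm{f_s-\alpha(x_s)}<\varepsilon$ for all $s$.
\end{enumerate}
If the $x_s$ are rational, one can also arrange that $\alpha(1)f_s=\alpha(x_s)$.
\end{proposition}

\begin{proof}
Enclosing the tuple $(x_s)$ in a small box with rational vertices, write
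\[
x_s=\sum_{v=1}^L\lambda_vy_s^v,\qquad s=1,\dots,d,
\]
where $(\lambda_v)$ is a probability vector, the $y_s^v$ are rational and
$\norm{y^v_s-x_s}<\varepsilon$. In the rational case take $L=1$. The tensor
products of Pauli matrices form a basis of $M_m(\bb Q(i))$. Hence there is
$D\in\bb N$ such that every $Dy_s^v$ is the sum of a list of elements of $K$, each
occurring an even number of times. For large even $R$, let $\mu_s^v$ be the
measure on $K^R$ associated with this list. Put
\[
\Gamma=(K^R)^L,\qquad \mu_s=\mu^1_s\otimes\cdots\otimes\mu_s^L,\qquad
\theta=\sum_{v=1}^L\frac{\lambda_v}R\sum_{r=1}^R\pi_{v,r},
\]
where $\pi_{v,r}:\Gamma\to K\subseteq M_m$ are the coordinate representations.
By \eqref{eq_sum}, $\theta(g)=(D/R)x_s$ for $g\in\supp\mu_s$.

Let $\zeta\in\Gamma$ be the central element with all coordinates equal to $z$,
and set
\[
f_s=\frac RD\Big(\frac14\sum_{j=0}^3i^{-j}\zeta^j\Big)\mu_s.
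\]
Since $\theta(\zeta g)=i\theta(g)$, condition (ii) holds.

Let $\sigma=\sigma^1\otimes\cdots\otimes\sigma^L$ be an irreducible
representation of $\Gamma$. If $\sigma(\zeta)\ne i$ then $\sigma(f_s)=0$. Suppose
that $\sigma(\zeta)=i$. Then $\sigma(f_s)=(R/D)\bigotimes_v\sigma^v(\mu^v_s)$,
and some $\sigma^v$ is odd. Call $\sigma$ \emph{special} if one factor $\sigma^v$
is odd and almost constant, and all the other factors are constant. If $\sigma$
is not special, Lemma \ref{l_four} (iii) and (iv) give
$\norm{\sigma(f_s)}=O(1/R)$, uniformly in $\sigma$.

Let $\sigma$ be special, with $\chi$ and $\tau$ attached to $\sigma^v$ as in
Lemma \ref{l_four} (ii). As $R$ is even, $\chi(z)\tau(z)=\sigma(\zeta)=i$. The
$m$-dimensional irreducible representation $\chi\tau$ is therefore equivalent to
$\pi$, so there is a unitary $w_\sigma$ with
$\chi(h)\tau(h)=w_\sigma hw_\sigma^*$ for $h\in K$. By Lemma \ref{l_four} (i) and
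(ii),
\[
\sigma(f_s)=w_\sigma y_s^vw_\sigma^*.
\]

Define $\alpha$ by $\sigma(\alpha(x))=w_\sigma xw_\sigma^*$ for special $\sigma$,
and $\sigma(\alpha(x))=0$ for all other irreducible $\sigma$. Then $\alpha(1)$ is
central, (iii) holds for large $R$, and $\alpha(1)f_s=\alpha(x_s)$ when $L=1$.
Each $\pi_{v,r}$ is special, with $w_\sigma$ scalar. Hence
$\pi_{v,r}\circ\alpha=\id$, which gives (i).
\end{proof}

\subsection{From groups to graphs}

For a finite group $\Gamma$, let $M_\Gamma$ be the algebra of matrices indexed by
$\Gamma$. We embed $C^*(\Gamma)$ into $M_\Gamma$ by $g\mapsto\sum_he_{h,hg}$.
Averaging over left translations is a conditional expectation onto $C^*(\Gamma)$
which sends $e_{g,h}$ to $|\Gamma|^{-1}g^{-1}h$. Thus the map $\theta$ of
Proposition \ref{p_group} extends to a ucp map $\Theta:M_\Gamma\to M_m$ with
\begin{equation}\label{eq_Theta}
\Theta(e_{g,h})=|\Gamma|^{-1}\theta(g^{-1}h),\qquad g,h\in\Gamma.
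\end{equation}

We call a ucp map $\Psi$ on $M_n$ \emph{balanced} if $\Psi(e_{i,i})=\frac1n1$ for
all $i$. The next proposition is the inductive step in Sections \ref{s_lim} and
\ref{s_ret}.

\begin{proposition}\label{p_step}
Let $G$ be a graph on $n$ vertices, $\cl E\subseteq M_k$ be an operator system,
and $\Psi:M_n\to M_k$ be a balanced ucp map with $\Psi(\cl S_G)\subseteq\cl E$.
Let $\varepsilon>0$. There exist a power $N\geq 2$ of $2$, a graph $G'$ on $nN$
vertices, a balanced ucp map $\Psi':M_n\otimes M_N\to M_k$ and a *-homomorphism
$\gamma:M_k\to M_n\otimes M_N$ such that, with $p=\gamma(1)$,
\begin{enumerate}[\rm(i)]
\item $\cl S_G\otimes1\subseteq\cl S_{G'}$ and $\Psi'(\cl S_{G'})\subseteq\cl E$;
\item $\Psi'\circ\gamma=\id$ and, in particular, $\Psi'(1-p)=0$;
\item $\Psi'(a\otimes1)=\Psi(a)$ and $p(a\otimes1)p=\gamma(\Psi(a))$ for all
$a\in M_n$;
\item for all contractions $y\in\cl E$ and $a\in\cl S_G$, the elements
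$\gamma(y)$ and $p(a\otimes1)$ lie at distance less than $\varepsilon$ from
$\cl S_{G'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Stinespring's theorem, $\Psi(a)=V^*(a\otimes1)V$ for an isometry
$V:\bb C^k\to\bb C^n\otimes\bb C^m$, and we may take $m\ge2$ to be a power of
$2$. Write $V$ as a column with entries $V_i:\bb C^k\to\bb C^m$. Then
$V_i^*V_j=\Psi(e_{i,j})$ and $V_i^*V_i=\frac1n1$. Set
\[
\cl X_{i,j}=\{x\in M_m:V_i^*xV_j\in\cl E\},\qquad
\cl X=\sum_{i,j}e_{i,j}\otimes\cl X_{i,j}.
\]
Apply Proposition \ref{p_group}, with a tolerance to be specified, to a list
$x_1,\dots,x_d$ which contains a basis of every $\cl X_{i,j}$. Let $N=|\Gamma|$
and
\[
\Psi'(b)=V^*(\id\otimes\Theta)(b)V,\qquad
\gamma(y)=(\id\otimes\alpha)(VyV^*).
\]
As $V$ is an isometry and $\Theta\circ\alpha=\id$, the map $\gamma$ is a
*-homomorphism and (ii) holds. Since $\id\otimes\alpha$ is an $M_n$-bimodule map,
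\[
p(a\otimes1)=(\id\otimes\alpha)\big(VV^*(a\otimes1)\big).
\]
Multiplying on the right by $p$ gives the second identity in (iii); the first is
immediate.

By \eqref{eq_Theta},
\[
\Psi'(e_{i,j}\otimes e_{g,h})=N^{-1}V_i^*\theta(g^{-1}h)V_j,
\]
so $\Psi'$ is balanced. Let $G'$ be the graph on $\{1,\dots,n\}\times\Gamma$ in
which distinct vertices $(i,g)$ and $(j,h)$ are adjacent when this matrix belongs
to $\cl E$. The relation is symmetric because $\cl E$ is selfadjoint, and (i)
holds.

If $x_s\in\cl X_{i,j}$, then $e_{i,j}\otimes f_s\in\cl S_{G'}$ by Proposition
\ref{p_group} (ii). The bases were fixed in advance. Hence, for a sufficiently
small tolerance,
\[
\dist\big((\id\otimes\alpha)(b),\cl S_{G'}\big)<\varepsilon
\quad\text{for every contraction }b\in\cl X.
\]
It remains to see that $VyV^*$ and $VV^*(a\otimes1)$ belong to $\cl X$ when
$y\in\cl E$ and $a=(a_{l,j})\in\cl S_G$. This follows from
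\[
V_i^*(V_iyV_j^*)V_j=\frac{y}{n^2},\qquad
V_i^*\Big(\sum_la_{l,j}V_iV_l^*\Big)V_j=\frac1n\Psi(ae_{j,j}),
\]
since $ae_{j,j}\in\cl S_G$.
\end{proof}

\subsection{Rational operator systems}

\begin{theorem}\label{th_rat}
Every operator system $\cl E\subseteq M_k$ spanned by rational matrices is a
retract of the operator system of a Cayley graph of a finite $2$-group.

More precisely, let $\cl E=\spn\{1,x_1,\dots,x_d\}$, where the $x_s$ are linearly
independent rational hermitian matrices whose span contains no non-zero positive
matrix. Let $\omega$ be the functional with $\omega(1)=1$ and $\omega(x_s)=0$.
Then $\omega$ is a faithful state, and there are such a graph $G$ and ucp maps
$\phi:\cl E\to\cl S_G$ and $\psi:\cl S_G\to\cl E$ with
\[
\psi\circ\phi=\id,\qquad\tr\circ\,\phi=\omega,\qquad\omega\circ\psi=\tr.
\]
\end{theorem}

\begin{proof}
The first statement follows from the second by taking the $x_s$ traceless. We may
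assume that $d\ge1$. If $\lambda1+x\ge0$ with $x\in\ker\omega$ and $\lambda\le0$,
then $x\ge0$, whence $x=0$ and $\lambda=0$. Thus $\omega$ is a faithful state.

Let $\omega_s$ be the coordinate functional of $x_s$ in the basis
$1,x_1,\dots,x_d$. By faithfulness there is $\varepsilon>0$ such that all the
functionals $\omega_s^\pm=d^{-1}\omega\pm\varepsilon\omega_s$ are positive. If
$b_s$ are hermitian operators of norm at most $\varepsilon$, then the unital map
$x_s\mapsto b_s$ is completely positive, as it equals
\begin{equation}\label{eq_small}
x\mapsto\frac12\sum_s\big[\omega_s^+(x)(1+b_s/\varepsilon)
+\omega_s^-(x)(1-b_s/\varepsilon)\big].
\end{equation}

Using the complete order embedding $x\mapsto x\oplus\omega(x)1$, we may assume
that $k\ge2$ is a power of $2$. Apply the rational case of Proposition
\ref{p_group}. Replacing $f_s$ by its real part preserves all the conclusions, so
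we may take $f_s$ hermitian. Join $g,h\in\Gamma$ when
$\theta(g^{-1}h)\in\ker\omega$; this never happens for $g=h$. Let $G$ be the
resulting Cayley graph and $\psi=\Theta|_{\cl S_G}$. By \eqref{eq_Theta}, $\psi$
takes values in $\cl E$ and $\omega\circ\psi=\tr$.

Each $f_s$ lies in $\cl S_G$ and has zero diagonal. Define $\phi$ by $\phi(1)=1$
and $\phi(x_s)=f_s$, so that $\tr\circ\,\phi=\omega$. The central projection
$\alpha(1)$ splits $\phi$ into the direct sum of $\alpha|_{\cl E}$ and a map of
the form \eqref{eq_small}. Hence $\phi$ is ucp. Finally, $\theta(1-\alpha(1))=0$,
and so $\psi\circ\phi=\theta\circ\alpha|_{\cl E}=\id$.
\end{proof}

\section{Inductive limits of graph operator systems}\label{s_lim}

We now iterate Proposition \ref{p_step} inside an exact operator system. We first
obtain a Cantor graph that depends on the operator system, and then remove this
dependence.

\subsection{An intertwining}

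\begin{lemma}\label{l_inter}
Let $\cl S$ be a separable exact operator system. There exist
\begin{enumerate}[\rm(i)]
\item graphs $G_t$ on $n_t$ vertices, where $1=n_1<n_2<\cdots$ are powers of $2$,
with $\cl S_{G_t}\otimes1\subseteq\cl S_{G_{t+1}}$;
\item finite dimensional subsystems $\cl F_1\subseteq\cl F_2\subseteq\cdots$ with
dense union in $\cl S$;
\item ucp maps $\psi_t:\cl S_{G_t}\to\cl F_t$ and
$\phi_t:\cl F_t\to\cl S_{G_{t+1}}$,
\end{enumerate}
such that, for every $t$,
\begin{equation}\label{eq_inter}
\norm{\psi_{t+1}\circ\phi_t-\id_{\cl F_t}}_{\cb}\le2^{-t},\qquad
\norm{\psi_{t+1}(\,\cdot\otimes1)-\psi_t}_{\cb}\le2^{-t}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cl S\subseteq\cl B(H)$, and let $(x_t)$ be dense in $\cl S$. We construct
$\psi_t$ as the restriction of a balanced ucp map $\Psi_t:M_{n_t}\to\cl B(H)$
with $\Psi_t(\cl S_{G_t})\subseteq\cl S$. Start with $\cl F_0=\bb C1$ and the
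unital map $\Psi_1$ on $\bb C$.

Given $\Psi_t$, choose a finite dimensional subsystem $\cl F_t$ containing
$\cl F_{t-1}$, $x_t$ and $\Psi_t(\cl S_{G_t})$. Let $\iota$ and $\kappa$ be given
by Lemma \ref{l_exact} for $\cl F_t$, with tolerance $2^{-t-1}$. Apply
Proposition \ref{p_step} to $G_t$, $\cl E=\iota(\cl F_t)$ and
$\Psi=\iota\circ\Psi_t$. Set $G_{t+1}=G'$ and $\Psi_{t+1}=\kappa\circ\Psi'$. Then
$\Psi_{t+1}$ is balanced and maps $\cl S_{G_{t+1}}$ into $\cl F_t$. The second
estimate in \eqref{eq_inter} holds because
$\Psi_{t+1}(a\otimes1)=\kappa(\iota(\Psi_t(a)))$.

The ucp map $y\mapsto\gamma(y)+\tr(y)(1-p)$ is a right inverse of $\Psi'$. It
sends contractions of $\cl E$ to within $2\varepsilon$ of $\cl S_{G'}$. If
$\varepsilon$ was chosen small enough, Lemma \ref{l_pert} yields a ucp map
$\phi':\cl E\to\cl S_{G'}$ with
$\norm{\Psi'\circ\phi'-\id_{\cl E}}_{\cb}\le2^{-t-1}$. The map
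$\phi_t=\phi'\circ\iota|_{\cl F_t}$ satisfies the first estimate.
\end{proof}

\begin{proposition}\label{p_quot}
Every separable exact operator system $\cl S$ is a locally split quotient of a
Cantor graph operator system in $M_{2^\infty}$.
\end{proposition}

\begin{proof}
In the notation of Lemma \ref{l_inter}, let $\cl C$ be the closure of
$\bigcup_t\cl S_{G_t}$. By \eqref{eq_inter}, the maps $\psi_t$ converge pointwise
on this union. Their limit extends to a ucp map $q:\cl C\to\cl S$ with
$\norm{q|_{\cl S_{G_t}}-\psi_t}\le2^{1-t}$. Hence
$\norm{q\circ\phi_t-\id_{\cl F_t}}\le2^{1-t}$, and Remark \ref{r_dense} applies.
\end{proof}

\subsection{The characterisation of exactness}

\begin{lemma}\label{l_univ}
There is a separable exact operator system $\cl U$ of which every separable exact
operator system is a locally split quotient.
\end{lemma}

\begin{proof}
Consider graphs with vertex sets of the form $\{1,\dots,n\}$. For each pair
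$G,H$, fix a countable norm dense set of ucp maps $\cl S_G\to\cl S_H$, and call
its members \emph{admissible}. Let $\bb W$ be the countable tree of strings
\[
w=(G_1,\beta_1,G_2,\dots,\beta_{t-1},G_t),
\]
where $G_1$ has one vertex and the maps
$\beta_j:\cl S_{G_j}\to\cl S_{G_{j+1}}$ are admissible. Put
$\cl S_w=\cl S_{G_t}$. If $t>1$, put $\beta_w=\beta_{t-1}$ and let $w^-$ be the
predecessor of $w$.

For a finite subtree $W$ containing the root, set
\[
\cl U_W=\Big\{f\in\prod_{w\in\bb W}\cl S_w:
f(w)=\beta_w(f(w^-))\text{ for all }w\notin W\Big\}.
\]
Restriction to $W$ is a unital complete order isomorphism of $\cl U_W$ onto
$\bigoplus_{w\in W}\cl S_w$. The systems $\cl U_W$ increase with $W$, so the
closure $\cl U$ of their union is separable and exact.

Given a separable exact $\cl S$, use Lemma \ref{l_inter} and choose admissible
maps $\beta_t$ with $\norm{\beta_t-\phi_t\circ\psi_t}\le2^{-t}$. Then
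$\norm{\psi_{t+1}\circ\beta_t-\psi_t}\le2^{1-t}$. Let
$w_t=(G_1,\beta_1,\dots,G_t)$. The formula $q(f)=\lim_t\psi_t(f(w_t))$ defines a
ucp map $q:\cl U\to\cl S$.

For $a\in\cl S_{G_t}$, let $j_t(a)$ be the element of $\cl U_{\{w_1,\dots,w_t\}}$
with value $a$ at $w_t$ and value $\tr(a)1$ at $w_1,\dots,w_{t-1}$. Then $j_t$ is
ucp and $\norm{q\circ j_t-\psi_t}\le2^{2-t}$. Hence
$\norm{q\circ j_{t+1}\circ\phi_t-\id_{\cl F_t}}\to0$, and Remark \ref{r_dense}
applies.
\end{proof}

\begin{theorem}\label{th_main}
There is a Cantor graph operator system $\cl C\subseteq M_{2^\infty}$ such that
the following are equivalent for every separable operator system $\cl S$:
\begin{enumerate}[\rm(i)]
\item $\cl S$ is exact;
\item $\cl S$ is unitally completely order isomorphic to the inductive limit of a
sequence of graph operator systems with ucp connecting maps;
\item $\cl S$ is a locally split quotient of $\cl C$.
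\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cl C$ be obtained by applying Proposition \ref{p_quot} to the operator
system $\cl U$ of Lemma \ref{l_univ}.

(i)$\Rightarrow$(iii) follows by transitivity.

(iii)$\Rightarrow$(i) Let $q:\cl C\to\cl S$ be locally split and
$\cl F\subseteq\cl S$ be a finite dimensional subsystem. Choose a ucp map
$\phi:\cl F\to\cl C$ with $\norm{q\circ\phi-\id}<\varepsilon$. As $\cl C$ is
exact, Lemma \ref{l_exact} provides maps $\iota$ and $\kappa$ for $\phi(\cl F)$.
The composition of $\iota\circ\phi:\cl F\to M_k$ with
$q\circ\kappa:\iota(\phi(\cl F))\to\cl S$ is within $2\varepsilon$ of
$\id_{\cl F}$.

(i)$\Rightarrow$(ii) Use Lemma \ref{l_inter} and put $\beta_t=\phi_t\circ\psi_t$.
Since $\norm{\psi_{t+1}\circ\beta_t-\psi_t}_{\cb}\le2^{-t}$, the limits
$\rho_t=\lim_s\psi_s\circ\beta_{t,s}$ exist. They are ucp maps into $\cl S$, and
satisfy $\rho_{t+1}\circ\beta_t=\rho_t$ and $\norm{\rho_t-\psi_t}\le2^{1-t}$. Let
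$\rho$ be the induced ucp map on the inductive limit. For
$a\in M_r(\cl S_{G_t})$ we have
\[
\norm{\beta_{t,s+1}(a)}\le\norm{\psi_s(\beta_{t,s}(a))}\le\norm{\beta_{t,s}(a)}.
\]
By \eqref{eq_norm}, $\rho$ is a complete isometry. It is surjective, because
$\rho_{t+1}(\phi_t(x))\to x$ for every $x\in\bigcup_t\cl F_t$.

(ii)$\Rightarrow$(i) By Arveson's theorem, the connecting maps extend to ucp maps
between the surrounding matrix algebras. By \eqref{eq_norm}, $\cl S$ is a
subsystem of the limit of these algebras, which is nuclear by Theorem
\ref{th_cgls}.
\end{proof}

\begin{remark}
{\rm Exactness of a unital C*-algebra is equivalent to its exactness as an
operator system \cite{KPTT}. Theorem \ref{th_main} therefore also characterises
the separable unital exact C*-algebras. For instance, $C^*_r(\bb F_2)$ is an
inductive limit of graph operator systems, while $C^*(\bb F_2)$ is not.}
\end{remark}

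\section{Retracts of Cantor graph operator systems}\label{s_ret}

We next determine when the local sections in Proposition \ref{p_quot} can be
replaced by a global one. The sections must now converge inside the UHF algebra,
and this is where the assertions about $p(a\otimes1)$ in Proposition
\ref{p_step} are needed.

\begin{theorem}\label{th_ret}
The following are equivalent for a separable operator system $\cl S$:
\begin{enumerate}[\rm(i)]
\item $\cl S$ is a retract of a Cantor graph operator system;
\item $\cl S$ has the CPAP and admits a unital complete order embedding into an
exact C*-algebra.
\end{enumerate}
The Cantor graph operator system in {\rm(i)} can be taken inside $M_{2^\infty}$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Both properties pass to retracts. Cantor graph operator
systems have them by Lemma \ref{l_cpap} and the exactness of UHF algebras.

(ii)$\Rightarrow$(i) By Theorem \ref{th_kir}, we may assume that
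$\cl S\subseteq\cl A=M_{2^\infty}$. Let $(x_j)$ be dense in the set of hermitian
contractions of $\cl S$, and put $\varepsilon_t=2^{-t}$. We construct graphs
$G_t$ as in Lemma \ref{l_inter} (i), balanced ucp maps $\Psi_t:M_{n_t}\to\cl A$
with $\Psi_t(\cl S_{G_t})\subseteq\cl S$, and ucp maps
$\Phi_t:\cl S\to\cl S_{G_t}$. For $x\in\{x_j:j<t\}$ and $a\in\cl S_{G_t}$, they
will satisfy
\begin{gather}
\norm{\Psi_t(\Phi_t(x))-x}\le\varepsilon_t^2,\qquad
\norm{\Psi_t(\Phi_t(x)^2)-x^2}\le\varepsilon_t^2,\label{eq_a}\\
\norm{\Psi_{t+1}(a\otimes1)-\Psi_t(a)}\le\varepsilon_t\norm{a},\label{eq_b}\\
\norm{\Phi_{t+1}(x)-\Phi_t(x)\otimes1}\le6\varepsilon_t.\label{eq_c}
\end{gather}
Start with $n_1=1$ and any state $\Phi_1$.

Suppose that stage $t$ has been constructed, and let
$\delta=\varepsilon_{t+1}^2/10$. Choose a finite rank ucp map $T:\cl S\to\cl S$
with $\norm{T(x_j)-x_j}\le\delta$ for $j\le t$. Let $\cl F\subseteq\cl S$ be a
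finite dimensional subsystem containing $x_1,\dots,x_t$, $T(\cl S)$ and
$\Psi_t(\cl S_{G_t})$. Let $\bb E$ be the trace preserving expectation of $\cl A$
onto a canonical matrix subalgebra $M_k$, and put $\cl E=\bb E(\cl F)$. For large
$k$ we have $\norm{\bb E|_{\cl F}-\id_{\cl F}}\le\delta$ and, by Lemma
\ref{l_pert}, there is a ucp map $\kappa:M_k\to\cl A$ with
$\kappa(\cl E)\subseteq\cl F$ and $\norm{\kappa-\id_{M_k}}\le\delta$.

Apply Proposition \ref{p_step} to $G_t$, $\cl E$ and $\Psi=\bb E\circ\Psi_t$.
Define a ucp map on $\cl S$ by
\[
\Phi^\circ(y)=\gamma(\bb E(y))+(1-p)(\Phi_t(y)\otimes1)(1-p).
\]
Writing $a=\Phi_t(y)$ and $b=a\otimes1$, we have
\[
\Phi^\circ(y)=\gamma(\bb E(y))+b-pb-bp+\gamma(\Psi(a)).
\]
By Proposition \ref{p_step} (i) and (iv), $\Phi^\circ$ sends contractions of
$\cl F$ to within $4\varepsilon$ of $\cl S_{G'}$. If $\varepsilon$ was chosen
small enough, Lemma \ref{l_pert} gives a ucp map $\Phi'$ on $\cl S$ with
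$\Phi'(\cl F)\subseteq\cl S_{G'}$ and $\norm{\Phi'-\Phi^\circ}\le\delta$. Set
\[
G_{t+1}=G',\qquad\Psi_{t+1}=\kappa\circ\Psi',\qquad\Phi_{t+1}=\Phi'\circ T.
\]
These maps have the required ranges, and $\Psi_{t+1}$ is balanced. Condition
\eqref{eq_b} holds because $\Psi_{t+1}(a\otimes1)=\kappa(\bb E(\Psi_t(a)))$.

Let $x=x_j$ with $j\le t$. Then $\norm{\Phi_{t+1}(x)-\Phi^\circ(x)}\le2\delta$.
Proposition \ref{p_step} (ii) gives
\[
\Psi'(\Phi^\circ(x))=\bb E(x),\qquad\Psi'(\Phi^\circ(x)^2)=\bb E(x)^2.
\]
The two norms in \eqref{eq_a} at stage $t+1$ are thus at most $4\delta$ and
$7\delta$, as required.

Now suppose that $j<t$, and put $a=\Phi_t(x)$ and $b=a\otimes1$. We have
\[
\norm{\bb E(x^2)-\bb E(x)^2}=\norm{\bb E((x-\bb E(x))^2)}\le\delta^2.
\]
By Proposition \ref{p_step} (iii) and \eqref{eq_a} at stage $t$,
\[
\norm{(1-p)bp}^2=\norm{\Psi(a^2)-\Psi(a)^2}
\le3\varepsilon_t^2+\delta^2\le4\varepsilon_t^2.
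\]
Since
\[
\Phi^\circ(x)-b=\gamma\big(\bb E(x-\Psi_t(a))\big)-pb(1-p)-(1-p)bp,
\]
we obtain
$\norm{\Phi_{t+1}(x)-b}\le2\delta+\varepsilon_t^2+4\varepsilon_t\le6\varepsilon_t$.
This is \eqref{eq_c}, and the induction is complete.

Let $\cl C$ be the closure of $\bigcup_t\cl S_{G_t}$ in $M_{2^\infty}$. By
\eqref{eq_c}, the maps $\Phi_t$ converge pointwise to a ucp map
$\Phi:\cl S\to\cl C$. By \eqref{eq_b}, the maps $\Psi_t$ define a ucp map
$q:\cl C\to\cl S$ with $\norm{(q-\Psi_t)|_{\cl S_{G_t}}}\le2\varepsilon_t$. By
\eqref{eq_a}, $q(\Phi(x_j))=\lim_t\Psi_t(\Phi_t(x_j))=x_j$ for every $j$. Hence
$q\circ\Phi=\id$.
\end{proof}

\begin{remark}
{\rm Theorem \ref{th_ret} applies to every operator subsystem of a matrix
algebra, rational or not. Neither condition in (ii) follows from the other. A
C*-algebra with the CPAP is nuclear, so $C^*_r(\bb F_2)$ fails the first. The
nuclear operator system of Kirchberg and Wassermann \cite{KW} has the CPAP but
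embeds into no exact C*-algebra.}
\end{remark}

\begin{corollary}
A separable operator space $\cl X$ is completely isometric to a completely
contractively complemented subspace of a Cantor graph operator system if and only
if it embeds completely isometrically into an exact C*-algebra and $\id_{\cl X}$
is a point-norm limit of finite rank complete contractions. In particular, every
separable complex Banach space with the metric approximation property is
isometric to a contractively complemented subspace of such a system.
\end{corollary}

\begin{proof}
Necessity follows from Lemma \ref{l_cpap}. Conversely, let $\cl X\subseteq\cl A$
with $\cl A$ unital and exact, and let $\cl S\subseteq M_2(\cl A)$ be the Paulsen
system of $\cl X$. Finite rank complete contractions on $\cl X$ induce finite
rank ucp maps on $\cl S$ \cite[Lemma 8.1]{Pau}, so $\cl S$ has the CPAP. Apply
Theorem \ref{th_ret}, and note that $\cl X$ is a corner of $\cl S$. For the last
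statement, use the minimal operator space structure.
\end{proof}

\section{Inductive limits of dual graph operator systems}\label{s_dual}

The dual $\cl E^{\rm d}$ of a finite dimensional operator system is matrix
ordered by identifying $M_r(\cl E^{\rm d})^+$ with the cone of completely
positive maps $\cl E\to M_r$. It is an operator system with any faithful state as
its unit \cite{CE}, and adjoints of completely positive maps are completely
positive. We give $\cl S_G^{\rm d}$ the unit $\tr$. By Arveson's theorem, its
positive elements correspond to the partially defined matrices with pattern $G$
that have a positive completion.

\begin{theorem}\label{th_dual}
Every separable operator system $\cl S$ is unitally completely order isomorphic
to an inductive limit of operator systems of the form $\cl S_G^{\rm d}$.
\end{theorem}

\begin{proof}
Fix a state $f$ of $\cl S$ and hermitian contractions $y_1,y_2,\ldots\in\ker f$
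which, together with $1$, span a dense subspace. Call a finite sequence
$(A_1,\dots,A_r)$ of rational hermitian matrices of equal size \emph{valid} if
$1+\sum_iA_i\otimes y_i\ge0$. Enumerate the valid sequences.

Let $(x^t_1,\dots,x_t^t)$ be the direct sum of those among the first $t$ valid
sequences that have length at most $t$, padded with zeros, and of the $2t$ scalar
sequences expressing $1\pm y_i\ge0$, $i\le t$. The scalar summands ensure that
the $x_i^t$ are linearly independent and that their span contains no non-zero
positive matrix. Put $\cl E_t=\spn\{1,x^t_1,\dots,x_t^t\}$, and let
$\omega^t,X^t_1,\dots,X^t_t$ be the dual basis. Let $\cl L_t=\cl E_t^{\rm d}$,
with unit $\omega^t$. Taking adjoints in Theorem \ref{th_rat} shows that
$\cl L_t$ is a retract of $\cl S_{G_t}^{\rm d}$ for some graph $G_t$.

A unital map $X^t_i\mapsto b_i$ from $\cl L_t$ to an operator system is
completely positive if and only if $1+\sum_ix_i^t\otimes b_i\ge0$. Indeed, the
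element $1+\sum_ix_i^t\otimes X^t_i$ represents the inclusion map of $\cl E_t$
and is therefore positive. Conversely, every positive matrix over $\cl L_t$
arises from this element by applying a completely positive map to its first leg.

It follows that the maps $X_i^t\mapsto X_i^{t+1}$ and $X_i^t\mapsto y_i$ are ucp.
Let $\cl L$ be the inductive limit of the $\cl L_t$, and $X_i\in\cl L$ be the
image of $X_i^t$. We obtain a ucp map $\rho:\cl L\to\cl S$ with $\rho(X_i)=y_i$.
Moreover, $1+\sum_iA_i\otimes X_i\ge0$ for every valid sequence.

Suppose that $A_0\otimes1+\sum_{i=1}^rA_i\otimes y_i\ge0$, where the $A_i$ are
arbitrary hermitian matrices. Applying $f$ shows that $A_0\ge0$. For
$\varepsilon>0$, let $B=(A_0+\varepsilon1)^{-1/2}$. Then
\[
1+\sum_iBA_iB\otimes y_i\ge\varepsilon B^2\otimes1,
\]
so $(BA_iB)_{i=1}^r$ is a limit of valid sequences. Hence
$(A_0+\varepsilon1)\otimes1+\sum_iA_i\otimes X_i\ge0$. Letting $\varepsilon\to0$,
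we see that $\rho$ is a complete order embedding on the span of $1$ and the
$X_i$. As this span is dense and $\rho$ has dense range, $\rho$ is a complete
order isomorphism.

Finally, each connecting map $\cl L_t\to\cl L_{t+1}$ factors through
$\cl S_{G_t}^{\rm d}$. Passing to a subsequence of the interlaced system
$\cl L_1\to\cl S_{G_1}^{\rm d}\to\cl L_2\to\cdots$ exhibits $\cl L$ as an
inductive limit of the systems $\cl S_{G_t}^{\rm d}$.
\end{proof}

\end{document}
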